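\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}{Assertion}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Dis}{\mathrm{Dis}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{The exact cost of symmetry for rendezvous\\ on $n$ locations within $n$ rounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players want to meet on $n$ locations of which they have no common labelling. Bonamy, Pilipczuk and Sereni studied this game stopped after $n$ rounds. They proved that if both players must use the same randomized strategy, then the expected waiting time exceeds the asymmetric optimum $\frac{n+1}{2}$ by at least $\eps n$, with $\eps=2^{-36}$.

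We solve their game exactly: for every $n\geq 2$ we give its value in closed form and find all optimal strategies. It follows that the best constant in their theorem is $\eps=\frac{e-2}{4(e-1)}=0.1045\ldots$. We also find the exact optimum for every shorter horizon, for the probability of meeting by any deadline up to $n$, and when the two strategies are only required to be within a given total variation distance of each other.
\end{abstract}

\section{Introduction}

In Alpern's telephone problem (see~\cite{Alpern02}), each of two players picks one of $n$ locations in every round, until they pick the same one. Their labellings of the locations are unrelated, and they wish to minimize the expected number of rounds. If they can agree on roles, then one of them (the \emph{baby}) stays put and the other (the \emph{mommy}) tours all locations. This takes $\frac{n+1}{2}$ rounds on average, which is optimal~\cite{AW90}. In the \emph{symmetric} game both players have to use the same randomized strategy. Anderson and Weber~\cite{AW90} proposed that, after the first round, each player toss a biased coin to select her role for the next $n-1$ rounds, and then repeat. This takes about $0.829n$ rounds.

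Bonamy, Pilipczuk and Sereni~\cite{BPS20} proved that symmetry has a linear cost for every $n\geq 2$, and that this cost is incurred already in the first $n$ rounds. Their main theorem concerns the \emph{stopped game}, in which players who have not met after $n$ rounds are charged $n+1$. It states that every symmetric strategy has expected waiting time at least $\frac{n+1}{2}+2^{-36}n$. The journal version, with Weber~\cite{BPSW23}, improves the constant to $1/3600$ for $n\geq 16$. Earlier, Dani, Hayes, Moore and Russell~\cite{DHMR16} had shown that for each deadline $t\leq n$, a suitable coin toss between the two roles maximizes the probability of meeting by round $t$, up to an error that vanishes as $n\to\infty$. Adding up their bounds gives an asymptotic lower bound of roughly $0.603n$ for the stopped game. This does not determine its value even to first order, because the best bias of the coin depends on the deadline. For $n\leq 5$, stopped games have been studied by semidefinite programming~\cite{Fan09,Weber12}.

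For the game that is never stopped, the Anderson--Weber strategy is optimal when $n=2$~\cite{AW90} and $n=3$~\cite{Weber12}. It is not optimal for any $n\geq 4$~\cite{Weber09,CFK1}, nor in the limit~\cite{CFK2,Du26}. The asymptotic lower bound $0.638n$ of~\cite{DHMR16} for that game has recently been raised to $0.8115n$ by Du~\cite{Du26}, with a computer-assisted proof. These two bounds count time spent after round $n$, so they do not apply to the stopped game, and they concern only the limit $n\to\infty$.

\paragraph*{Our contribution.}
We prove the optimal form of the theorem of~\cite{BPS20}. For every $n\geq 2$ we compute the value of the stopped game, and we show that the only optimal strategies toss one coin, of a specific bias, between the two roles. The value always exceeds $\frac{n+1}{2}+\frac{e-2}{4(e-1)}n$, and this constant cannot be increased; see Theorem~\ref{thm:main}. Theorem~\ref{thm:general} extends the solution to all horizons up to $n$ and removes the error term from the deadline theorem of~\cite{DHMR16}. It also relaxes the symmetry hypothesis: it gives the exact optimum when the two strategies are at total variation distance at most $d$. The case $d=0$ is the symmetric game, and $d=1$ is the asymmetric one.

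Our lower bound also holds, for every $n$, in the game that is never stopped. For that game, however, we do not improve Du's asymptotic constant, and its value remains unknown.

The proof looks at two rounds at a time. Call a player a baby if she is at the same location in both rounds, and a mommy otherwise. We show that the two rounds can be drawn at random so that any two deterministic plans do, on average, no better than the pure roles assigned to them in this way. This reduces the game to a quadratic in one variable. The main difficulty comes from rounds that repeat an earlier pair of locations. We treat them with a potential function, which carries a surplus from early rounds over to late ones.

The idea of counting pairs of rounds in which both players change location comes from~\cite{BPS20}, where it is used to bound a variance. The view of the game in terms of permutations with forbidden positions is that of~\cite{DHMR16}. Bounding the cost from below by a positive semidefinite form is the method used by Weber~\cite{Weber12} for $n=3$.

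\section{The model and the results}

We use the model of~\cite{BPS20}. Write $[n]=\{1,\ldots,n\}$. A \emph{tactic} is a map $\tau\colon[n]\to[n]$, which lists the private labels of the locations visited in rounds $1,\ldots,n$. A \emph{strategy} is a probability distribution on tactics. Players $A$ and $B$ sample tactics $\tau_A,\tau_B$ from strategies $\sigma_A,\sigma_B$, and their labels are matched by a uniformly random permutation $\pi$ of $[n]$. These three choices are independent. For a \emph{horizon} $H\leq n$, the waiting time is
\[T_H\langle\sigma_A,\sigma_B\rangle=\min\bigl(\{t\in[H]\colon \pi(\tau_A(t))=\tau_B(t)\}\cup\{H+1\}\bigr).\]
Theorem~1 of~\cite{BPS20} is a lower bound on $\Exp T_n\langle\sigma,\sigma\rangle$. Given the horizon, we call a tactic a \emph{baby} if it is constant on $[H]$, a \emph{mommy} if it is injective on $[H]$, and \emph{pure} in either case.

\begin{theorem}\label{thm:main}
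Let $n\geq 2$, and put
\[a=\frac{n-1}{2},\qquad b=(n+1)\left(\frac12-\sum_{k=0}^{n+1}\frac{(-1)^k}{k!}\right).\]
Then
\[\min_\sigma\ \Exp T_n\langle\sigma,\sigma\rangle=\frac{n+1}{2}+\frac{ab}{a+b}.\]
A strategy is optimal if and only if it picks a baby with probability $\frac{b}{a+b}$ and a mommy otherwise. In particular, every strategy $\sigma$ satisfies
\[\Exp T_n\langle\sigma,\sigma\rangle>\frac{n+1}{2}+\eps n,\qquad\text{where }\eps=\frac{e-2}{4(e-1)}.\]
With any larger $\eps$, this fails for all sufficiently large $n$.
\end{theorem}

For $n=2,3,4,5$ the values are $\frac74,\frac73,\frac{77}{26},\frac{239}{67}$. The optimal probability of being a baby tends to $0.2090\ldots$.

The general statement needs some notation. For $0\leq j\leq m$, let
\[q_m(j)=\sum_{k=0}^j(-1)^k\binom jk\frac{(m-k)!}{m!}\]
be the probability that a random permutation of $[m]$ has no fixed point in $[j]$. For $t,H\in[n]$, put
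\[\alpha_t=\frac{t-1}{n},\qquad \beta_t=q_n(t)-1+\frac tn,\qquad a_H=\sum_{t=1}^H\alpha_t,\qquad b_H=\sum_{t=1}^H\beta_t,\qquad v_H=\sum_{t=0}^H\Bigl(1-\frac tn\Bigr).\]
We have $\alpha_1=\beta_1=0$, and $0<\beta_t\leq\alpha_t$ for $t\geq2$ by~\eqref{eq:beta} below. For $0<b\leq a$ and $d\in[0,1]$, define
\[\varphi_d(a,b)=\begin{cases}\dfrac{ab}{a+b}-\dfrac{(a+b)d^2}{4}&\text{if }d\leq\dfrac{2b}{a+b},\\[2ex] b(1-d)&\text{otherwise.}\end{cases}\]

\begin{theorem}\label{thm:general}
Let $2\leq H\leq n$ and $d\in[0,1]$. Over all pairs of strategies $\sigma_A,\sigma_B$ at total variation distance at most $d$,
\begin{enumerate}
\item[(i)] the minimum of $\Pb\bigl(T_H\langle\sigma_A,\sigma_B\rangle>H\bigr)$ is $1-\frac Hn+\varphi_d(\alpha_H,\beta_H)$;
\item[(ii)] the minimum of $\Exp T_H\langle\sigma_A,\sigma_B\rangle$ is $v_H+\varphi_d(a_H,b_H)$.
\end{enumerate}
For $d=0$, a strategy is optimal if and only if it uses only pure tactics and picks a baby with probability $\frac{\beta_H}{\alpha_H+\beta_H}$ in case (i), or $\frac{b_H}{a_H+b_H}$ in case (ii).
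\end{theorem}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}

Throughout this section, $2\leq H\leq n$.

\subsection{Equal and disjoint pairs of tests}

Fix tactics $\tau_A,\tau_B$. For $0\leq i<H$, the \emph{test} with index $i$ is the pair
\[f_i=(\tau_A(i+1),\tau_B(i+1))\in[n]\times[n].\]
Thus $f_i$ is preceded by exactly $i$ tests. The index $i$ is a \emph{repeat} if $f_i=f_s$ for some $s<i$. Two tests are \emph{disjoint} if they differ in both coordinates. A permutation $\pi$ \emph{hits} $(x,y)$ if $\pi(x)=y$, and it \emph{avoids} a set of tests if it hits none of them. For $0\leq t\leq H$, let
\[Q_t=\Pb(\pi\text{ avoids }\{f_0,\ldots,f_{t-1}\}),\qquad\text{and let}\qquad W=\sum_{t=0}^HQ_t.\]
Then $W$ is the expected waiting time of the two tactics.

Let $\mathcal P$ be the set of two-element subsets of $\{0,\ldots,H-1\}$. Let $\Eq$ consist of those $\{s,i\}\in\mathcal P$ for which $f_s=f_i$, and let $\Dis$ consist of those for which $f_s$ and $f_i$ are disjoint. Both theorems rest on the next lemma.

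\begin{lemma}\label{lem:key}
There are probability distributions $\nu$ and $\omega$ on $\mathcal P$, with full support and depending only on $n$ and $H$, such that every pair of tactics satisfies
\begin{align}
Q_H&\geq 1-\frac Hn+\alpha_H\,\nu(\Eq)+\beta_H\,\nu(\Dis),\label{eq:keyQ}\\
W&\geq v_H+a_H\,\omega(\Eq)+b_H\,\omega(\Dis).\label{eq:keyW}
\end{align}
Both inequalities are strict if $\tau_A=\tau_B$ and this tactic is not pure.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general} assuming Lemma~\ref{lem:key}]
We prove (ii). The proof of (i) is the same, with~\eqref{eq:keyQ} in place of~\eqref{eq:keyW}. Write $a=a_H$, $b=b_H$ and $\theta=\frac b{a+b}\leq\frac12$. For $p,p'\in[0,1]$, put $z=\frac{p+p'}{2}$ and $r=|p-p'|$. Then
\begin{equation}\label{eq:square}
G(p,p'):=app'+b(1-p)(1-p')=\frac{ab}{a+b}+(a+b)\Bigl((z-\theta)^2-\frac{r^2}{4}\Bigr).
\end{equation}
For fixed $r$, the number $z$ ranges over $[r/2,1-r/2]$. So $G$ is smallest at $z=\max(\theta,r/2)$, where it equals $\varphi_r(a,b)$. This is decreasing in $r$, hence the minimum of $G$ subject to $|p-p'|\leq d$ is $\varphi_d(a,b)$.

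For $P=\{s,i\}\in\mathcal P$, let $p_P$ and $p'_P$ be the probabilities of the event $\tau(s+1)=\tau(i+1)$ under $\sigma_A$ and $\sigma_B$. Then $|p_P-p'_P|\leq d$. Since the tactics are independent, $P$ belongs to $\Eq$ with probability $p_Pp'_P$, and to $\Dis$ with probability $(1-p_P)(1-p'_P)$. Averaging~\eqref{eq:keyW} gives
\[\Exp T_H\langle\sigma_A,\sigma_B\rangle\geq v_H+\sum_{P\in\mathcal P}\omega(P)\,G(p_P,p'_P)\geq v_H+\varphi_d(a,b).\]

For $t\in[H]$, the difference $Q_t-(1-\frac tn)$ equals $\alpha_t$ for two babies, $\beta_t$ for two mommies, and $0$ for a baby and a mommy. So if the players use pure tactics and pick babies with probabilities $p$ and $p'$, then the expected waiting time is exactly $v_H+G(p,p')$. If they use one fixed baby and one fixed mommy, their strategies are at distance $|p-p'|$. Hence the lower bound is attained.

Finally, let $d=0$ and let $\sigma$ be optimal. Each tactic in its support is played against itself with positive probability, so it is pure by the last sentence of Lemma~\ref{lem:key}. By~\eqref{eq:square}, the probability of a baby is $\theta$.
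\end{proof}

We now turn to Lemma~\ref{lem:key}.

\subsection{Earlier disjoint tests make a first meeting less likely}

Conditioning on $j+1$ being a fixed point gives
\begin{equation}\label{eq:euler}
q_m(j)-q_m(j+1)=\frac{q_{m-1}(j)}{m}\qquad(0\leq j<m).
\end{equation}
We shall also use that $q_m(m)=\sum_{k=0}^m(-1)^k/k!\leq\frac38$ for $m\geq3$. Define
\[h_j=1-q_{n-1}(j)\quad(0\leq j\leq n-1),\qquad \eta_j=\frac{h_j}{j}\quad(1\leq j\leq n-1).\]
The sequence $(h_j)$ is non-decreasing, $h_0=0$, and $\eta_1=\frac1{n-1}$. By~\eqref{eq:euler},
\begin{equation}\label{eq:beta}
\beta_t=\frac1n\sum_{j=1}^{t-1}h_j.
\end{equation}
For $t\geq2$, the ratio $\beta_t/\alpha_t$ is therefore the mean of $h_1,\ldots,h_{t-1}$, and it is non-decreasing in $t$.

\begin{assertion}\label{as:eta}
Let $n\geq3$ and $L=\frac{1}{2(n-1)(n-2)}$. Then $0<\eta_j-\eta_{j+1}\leq L$ for $1\leq j\leq n-2$.
\end{assertion}
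\begin{proof}
Put $\Delta_s=h_{s+1}-h_s$. Two applications of~\eqref{eq:euler} give $\Delta_s-\Delta_{s+1}=2Lq_{n-3}(s)$ for $0\leq s\leq n-3$. This lies in $[0,2L]$ and is positive for $s=0$. The claim follows from
\[\eta_j-\eta_{j+1}=\frac1{j(j+1)}\sum_{s=0}^{j-1}(\Delta_s-\Delta_j),\]
as the term with index $s$ lies in $[0,2L(j-s)]$ and the first term is positive.
\end{proof}

Consequently, for every $n\geq2$ and $1\leq i\leq n-1$,
\begin{equation}\label{eq:concave}
h_N\geq N\eta_i\quad\text{for }0\leq N\leq i,\qquad\text{with strict inequality if }0<N<i.
\end{equation}

The next assertion is a known fact about permanents (see~\cite{BGM88}). We include its short proof.

\begin{assertion}\label{as:matching}
If $F\subseteq[m]\times[m]$ and $|F|\leq m$, then a random permutation of $[m]$ avoids $F$ with probability at most $q_m(|F|)$.
\end{assertion}
\begin{proof}
View $F$ as a set of cells of a square array. Suppose that row $x$ contains $(x,y)\in F$ and another cell of $F$. As $|F|\leq m$, some row $x'$ contains no cell of $F$. Let $F_0=F\setminus\{(x,y)\}$. Exchanging the values at $x$ and $x'$ maps the permutations that avoid $F_0$ and hit $(x',y)$ injectively to those that avoid $F_0$ and hit $(x,y)$. So replacing $(x,y)$ by $(x',y)$ does not decrease the probability of avoiding $F$.

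Repeat this until the cells lie in distinct rows, and then do the same for columns. We end with $|F|$ pairwise disjoint cells, which are avoided with probability $q_m(|F|)$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $F$ be a set of at most $n-1$ tests and let $f\notin F$ be a test. If exactly $N$ members of $F$ are disjoint from $f$, then
\[\Pb(\pi\text{ hits }f\text{ and avoids }F)\leq\frac{1-h_N}{n}.\]
\end{lemma}
\begin{proof}
The test $f$ is hit with probability $\frac1n$. Given this, $\pi$ is a uniform bijection between the other $n-1$ rows and the other $n-1$ columns, and it has to avoid $N$ cells there. Apply Assertion~\ref{as:matching}.
\end{proof}

\subsection{A single deadline}

The probability $Q_H$ does not depend on the order of the tests, so we may apply Lemma~\ref{lem:first} in a random order.

\begin{lemma}\label{lem:deadline}
Inequality~\eqref{eq:keyQ} holds for the uniform distribution $\nu$. It is strict if $\tau_A=\tau_B$ is not pure.
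\end{lemma}
\begin{proof}
For $H=2$ all tactics are pure and~\eqref{eq:keyQ} is an equality, so let $H\geq3$. Put $\gamma=\alpha_H/\beta_H$. Then $\gamma\geq2$, because
\[\frac{\beta_H}{\alpha_H}\leq\frac{\beta_n}{\alpha_n}=\frac{n}{n-1}\,q_n(n)\leq\frac12.\]
Here we used $q_3(3)=\frac13$, and $q_n(n)\leq\frac38$ for $n\geq4$. For $t\geq2$, put $\lambda_t=\beta_t/\binom t2$. By~\eqref{eq:beta}, the number $n\lambda_t$ is the mean of $\eta_1,\ldots,\eta_{t-1}$ with weights $1,\ldots,t-1$. So $\lambda_t$ is strictly decreasing in $t$.

Suppose that there are $m$ distinct tests, and so $k=H-m$ repeats. Let $N$ be the number of disjoint pairs among the distinct tests. If $m\geq2$, list these tests in a uniformly random order. For the test with $i$ predecessors in this list, let $N_i$ count the predecessors disjoint from it. By Lemma~\ref{lem:first} and~\eqref{eq:concave},
\[Q_H\geq1-\frac mn+\frac1n\sum_{i=1}^{m-1}\eta_iN_i.\]
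Since $\Exp N_i=iN/\binom m2$, averaging over the order gives $Q_H\geq1-\frac mn+\lambda_mN$. Hence
\begin{equation}\label{eq:simple}
Q_H\geq1-\frac Hn+\frac kn+\lambda_HN.
\end{equation}
This is also true for $m=1$. If $\tau_A=\tau_B$ is not pure, then $2\leq m<H$ and $N=\binom m2>0$, so~\eqref{eq:simple} is strict.

The members of $\mathcal P$ that contain no repeat contribute $N$ elements to $\Dis$ and none to $\Eq$. There are $k(m-1)+\binom{k+1}{2}$ other members. Moreover $|\Eq|\leq\binom{k+1}2$, because the test at the $j$th repeat equals at most $j$ earlier tests. As $\gamma\geq2$, we obtain
\[|\Dis|+\gamma|\Eq|\leq N+k(m-1)+\gamma\binom{k+1}2\leq N+\frac{\gamma kH}{2}.\]
Multiply by $\lambda_H$ and note that $\lambda_H\gamma H/2=1/n$. This yields $\beta_H\nu(\Dis)+\alpha_H\nu(\Eq)\leq\lambda_HN+\frac kn$, and~\eqref{eq:simple} completes the proof.
\end{proof}

\subsection{Paying for repeats with a potential}

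Summing Lemma~\ref{lem:deadline} over the deadlines does not give~\eqref{eq:keyW} in general. The ratio $\beta_t/\alpha_t$ varies with $t$, so $\Eq$ and $\Dis$ would be measured by different distributions. We therefore process the tests in their true order. For $1\leq i\leq H-1$, put
\[w_i=H-i,\qquad y_i=w_ih_i.\]
We have $\sum_iw_i=\binom H2=na_H$ and, by~\eqref{eq:beta}, $\sum_iy_i=nb_H$. Define
\begin{equation}\label{eq:u}
\kappa=\frac{b_H}{a_H}=\frac{y_1+\dots+y_{H-1}}{\binom H2},\qquad
u_i=\frac1{y_i}\left(\frac{y_1+\dots+y_{i-1}}{i-1}-\frac{\kappa i}{2}\right)\quad(2\leq i\leq H-1).
\end{equation}
We need one property of these numbers. It does not involve the tactics, and we prove it in Section~\ref{sec:weights}.

\begin{lemma}\label{lem:weights}
If $n\geq4$ and $H\geq3$, then $\kappa<u_i\leq1-\kappa$ for $2\leq i\leq H-1$.
\end{lemma}

\begin{lemma}\label{lem:potential}
Let $n\geq4$ and $H\geq3$. Then~\eqref{eq:keyW} holds for the distribution given by
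\[\omega(\{s,i\})=\frac{w_i\eta_i}{nb_H}\qquad(0\leq s<i\leq H-1).\]
It is strict if $\tau_A=\tau_B$ is not pure.
\end{lemma}
\begin{proof}
The weights are positive and add up to $1$, as $\sum_i iw_i\eta_i=\sum_iy_i=nb_H$. Put $\rho=1/\kappa\geq1$.

Define $\ell_i$ by $Q_i-Q_{i+1}=(1-\ell_i)/n$. Then $\ell_0=0$ and
\[W=v_H+\frac1n\sum_{i=1}^{H-1}w_i\ell_i.\]
Let $E_i$ and $D_i$ count the indices $s<i$ for which $f_s$ is equal to $f_i$ and disjoint from $f_i$, respectively. Put
\[z_i=w_i\bigl(\ell_i-\eta_i(D_i+\rho E_i)\bigr).\]
Then~\eqref{eq:keyW} is equivalent to $z_1+\dots+z_{H-1}\geq0$.

For two babies, $z_i$ takes the value $g_i:=w_i-\rho y_i$. Let $c_i=(g_1+\dots+g_i)/i$. By the choice of $\rho$ we have $c_{H-1}=0$. For $2\leq i\leq H-1$, put $\delta_i=c_{i-1}-c_i$. Then
\[i\delta_i=c_{i-1}-g_i=\frac i2+\rho\left(y_i-\frac{y_1+\dots+y_{i-1}}{i-1}\right)=\rho y_i(1-u_i).\]
So $\delta_i=\rho w_i\eta_i(1-u_i)$, and Lemma~\ref{lem:weights} says that
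\begin{equation}\label{eq:delta}
w_i\eta_i\leq\delta_i<(\rho-1)w_i\eta_i.
\end{equation}

Let $k_i$ be the number of repeats in $\{1,\ldots,i\}$, and consider the potential
\[\Phi_i=z_1+\dots+z_i-c_ik_i.\]
Our goal is $\Phi_{H-1}\geq0$. If $1$ is a repeat, then $z_1=g_1=c_1$, so $\Phi_1=0$. Otherwise $\Phi_1=z_1\geq0$ by Lemma~\ref{lem:first}. We now show that $\Phi_i\geq\Phi_{i-1}$ for $2\leq i\leq H-1$. Write $k=k_{i-1}$, so that $0\leq k\leq i-1$.

Suppose first that $i$ is not a repeat. Then $E_i=0$. The number $N$ of distinct earlier tests disjoint from $f_i$ satisfies $D_i-k\leq N\leq i$. By Lemma~\ref{lem:first} and~\eqref{eq:concave},
\[\ell_i\geq h_N\geq N\eta_i\geq(D_i-k)\eta_i.\]
Hence $z_i\geq-kw_i\eta_i$, and by~\eqref{eq:delta},
\begin{equation}\label{eq:new}
\Phi_i-\Phi_{i-1}=z_i+k\delta_i\geq k(\delta_i-w_i\eta_i)\geq0.
\end{equation}

Suppose next that $i$ is a repeat. Then $\ell_i=1$, $E_i\leq k+1$ and $D_i+E_i\leq i$. Therefore
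\[z_i\geq w_i\Bigl(1-\eta_i\bigl(i+(\rho-1)(k+1)\bigr)\Bigr)=g_i+(i-1-k)(\rho-1)w_i\eta_i.\]
Since $g_i=ic_i-(i-1)c_{i-1}=c_i-(i-1)\delta_i$, we get from~\eqref{eq:delta} that
\begin{equation}\label{eq:repeat}
\Phi_i-\Phi_{i-1}=z_i-c_i+k\delta_i\geq(i-1-k)\bigl((\rho-1)w_i\eta_i-\delta_i\bigr)\geq0.
\end{equation}
This proves~\eqref{eq:keyW}.

Finally, suppose that $\tau_A=\tau_B$ is not pure. Then $\{1,\ldots,H-1\}$ contains both a repeat and a non-repeat, so for some $i\geq2$ exactly one of $i-1$ and $i$ is a repeat. If it is $i$, then $k<i-1$ and the last inequality in~\eqref{eq:repeat} is strict. If it is $i-1$, then $N=i-k$ lies strictly between $0$ and $i$. In that case $h_N>N\eta_i$, so the first inequality in~\eqref{eq:new} is strict. In both cases $\Phi_{H-1}>0$.
\end{proof}

\subsection{Checking the weights}\label{sec:weights}

One estimate covers all but eight pairs $(n,H)$.

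\begin{assertion}\label{as:third}
If $n\geq5$, then $\frac13<u_i\leq\frac23$ for $2\leq i\leq H-1$.
\end{assertion}
\begin{proof}
For $2\leq j\leq H$, give each $s\in\{1,\ldots,j-1\}$ the weight $s(H-s)$. Let $\bar\eta_j$ and $\bar s_j$ be the weighted means of $\eta_s$ and of $s$. The total weight is $j(j-1)(3H-2j+1)/6$, and $y_s=s(H-s)\eta_s$. Thus
\[\frac{y_1+\dots+y_{j-1}}{j-1}=\frac{j(3H-2j+1)}{6}\,\bar\eta_j.\]
Taking $j=H$ and then $j=i$, we find that
\begin{equation}\label{eq:means}
\kappa=\frac{H+1}{3}\,\bar\eta_H\qquad\text{and}\qquad u_i=\frac1{\eta_i}\left(\frac{\bar\eta_i}{3}+\frac{H+1}{6}\cdot\frac{\bar\eta_i-\bar\eta_H}{H-i}\right).
\end{equation}
As $(\eta_s)$ is strictly decreasing, $\bar\eta_i>\eta_i$ and $\bar\eta_i\geq\bar\eta_H$. Hence $u_i>\frac13$.

By symmetry of the weights, $\bar s_H=H/2$. For $s<i/2$, the weight of $i-s$ exceeds that of $s$ by $(i-2s)(H-i)>0$, so $\bar s_i\geq i/2$. By Assertion~\ref{as:eta}, the sequence $\eta_s+Ls$ is non-decreasing. Therefore
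\[\bar\eta_i-\bar\eta_H\leq L(\bar s_H-\bar s_i)\leq\frac{L(H-i)}{2}.\]
We also have $\bar\eta_i\leq\eta_1=\frac1{n-1}$ and $\eta_i\geq\eta_{n-1}\geq\frac5{8(n-1)}$. Since $H+1\leq2(n-2)$ for $n\geq5$, formula~\eqref{eq:means} gives
\[u_i\leq\frac85\left(\frac13+\frac{H+1}{24(n-2)}\right)\leq\frac85\cdot\frac5{12}=\frac23.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
By Assertion~\ref{as:third}, the lemma holds whenever $n\geq5$ and $\kappa\leq\frac13$. This covers $H\leq n-2$, where $n\geq5$ and $\kappa\leq\frac{H+1}{3(n-1)}\leq\frac13$ by~\eqref{eq:means}.

Summing~\eqref{eq:euler} for $m=n+1$ gives $\sum_{t=0}^nq_n(t)=(n+1)(1-q_{n+1}(n+1))$. It follows that
\begin{equation}\label{eq:closed}
v_n=\frac{n+1}{2},\qquad a_n=\frac{n-1}2,\qquad b_n=(n+1)\Bigl(\frac12-q_{n+1}(n+1)\Bigr).
\end{equation}
As $\beta_t/\alpha_t$ is non-decreasing, $\kappa\leq b_n/a_n$. For $n\geq9$ we have $q_{n+1}(n+1)>0.367$, and so $\kappa<0.266\cdot\frac{n+1}{n-1}<\frac13$.

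There remain the cases $4\leq n\leq8$ with $H\in\{n-1,n\}$. The table lists the integers $(n-1)!\,y_i$, computed from~\eqref{eq:euler}, and the resulting values of~\eqref{eq:u}. Decimals are rounded to three places.
\begin{center}\footnotesize
\begin{tabular}{ccll l}
\hline
$n$&$H$&$(n-1)!\,(y_1,\ldots,y_{H-1})$&$\kappa$&$u_2,\ldots,u_{H-1}$\\
\hline
4&3&4, 3&$7/18$&$5/9$\\
4&4&6, 6, 4&$4/9$&$5/9$, $1/2$\\
5&4&18, 20, 13&.354&.475, .481\\
5&5&24, 30, 26, 15&.396&.483, .490, .511\\
6&5&96, 126, 112, 67&.334&.444, .454, .465\\
6&6&120, 168, 168, 134, 76&.370&.450, .461, .472, .480\\
7&6&600, 864, 882, 716, 411&.322&by Assertion~\ref{as:third}\\
7&7&720, 1080, 1176, 1074, 822, 455&.352&.432, .442, .451, .460, .469\\
8&7&4320, 6600, 7296, 6750, 5224, 2921&.313&by Assertion~\ref{as:third}\\
8&8&5040, 7920, 9120, 9000, 7836, 5842, 3186&.340&.420, .429, .437, .445, .453, .460\\
\hline
\end{tabular}
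\end{center}
In every row, $\kappa<u_i\leq1-\kappa$.
\end{proof}

\subsection{Wrapping up the proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Lemma~\ref{lem:deadline} gives~\eqref{eq:keyQ}. Lemma~\ref{lem:potential} gives~\eqref{eq:keyW}, unless $H=2$ or $n=H=3$. In these two cases the ratio $\beta_t/\alpha_t$ is the same for all $t\in\{2,\ldots,H\}$; for $n=3$ it equals $\frac12$. Let $\nu_t$ be the uniform distribution on the two-element subsets of $\{0,\ldots,t-1\}$. Adding the inequalities of Lemma~\ref{lem:deadline} for the horizons $t=2,\ldots,H$ gives~\eqref{eq:keyW} with
\[\omega=\sum_{t=2}^H\frac{\alpha_t}{a_H}\,\nu_t=\sum_{t=2}^H\frac{\beta_t}{b_H}\,\nu_t.\]
The term $t=H$ provides both the full support and the required strictness.
\end{proof}

This completes the proof of Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The value and the optimal strategies are given by Theorem~\ref{thm:general}(ii) with $H=n$ and $d=0$, together with~\eqref{eq:closed}. It remains to compare $\frac{ab}{a+b}$ with $\eps n$.

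Put $g=\frac12-\frac1e$, so that $\frac18<g<\frac17$ and $\frac1\eps=2+\frac1g$. By the alternating series bound, $|b-(n+1)g|\leq\frac{n+1}{(n+2)!}$. For $n\geq3$ this error is at most $\frac1{30}<\frac g2$, so $b\geq(n+\frac12)g$. Hence
\[\frac na+\frac nb\leq2+\frac2{n-1}+\frac1g-\frac1{g(2n+1)}<\frac1\eps+\frac2{n-1}-\frac7{2n+1}\leq\frac1\eps.\]
This means that $\frac{ab}{a+b}>\eps n$. For $n=2$ we have $\frac{ab}{a+b}=\frac14>2\eps$ as well. Finally, $\frac na+\frac nb$ tends to $2+\frac1g=\frac1\eps$ as $n\to\infty$, so any larger constant fails for all sufficiently large $n$.
\end{proof}

\end{document}
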